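\documentclass[reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\w}{\omega}
\newcommand{\wt}{\omega{\cdot}t}
\newcommand{\lb}{\lambda}
\newcommand{\ep}{\epsilon}
\newcommand{\mA}{\mathcal A}
\newcommand{\mB}{\mathcal B}
\newcommand{\mC}{\mathcal C}
\newcommand{\mH}{\mathcal H}
\newcommand{\mK}{\mathcal K}
\newcommand{\mL}{\mathcal L}
\newcommand{\mM}{\mathcal M}
\newcommand{\mR}{\mathcal R}
\newcommand{\merg}{\mathfrak M_{\mathrm{erg}}}
\newcommand{\minv}{\mathfrak M_{\mathrm{inv}}}

\begin{document}
\title[Bifurcation diagrams of d-concave equations]{Classification of the Bifurcation Diagrams of D-Concave Nonautonomous Scalar Equations with an Additive Parameter}
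\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The family $x'=f(\wt,x)+\lb$ is studied over an arbitrary compact minimal flow, assuming only that $f$ is coercive and that $f_x$ is continuous and concave in $x$. Exactly three global bifurcation diagrams are possible: a double saddle-node, a jump of the attractor at a single value of $\lb$, and a diagram with a unique minimal set for every $\lb$. For superlinear $f$, the sets of values of $\lb$ at which this unique minimal set can be nonhyperbolic are determined whenever the set of ergodic measures of the base is closed or uncountable. If there are $n$ ergodic measures, they are the sets with at most $n$ points. If there are uncountably many, they are all the compact subsets of $\R$, and cubic polynomials suffice to realize them.
\end{abstract}
\maketitle

\section{Introduction}
This paper determines all the global bifurcation diagrams of the family
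\begin{equation}\label{eq:main}
x'=f(\wt,x)+\lb\,,\qquad\w\in\Omega\,,
\end{equation}
when the flow on the compact metric space $\Omega$ is minimal and $f$ is coercive and d-concave, that is, $f_x$ is concave in $x$. It also describes the sets of values of $\lb$ at which hyperbolicity can fail.

The nonautonomous saddle-node bifurcation of concave equations is described by N\'u\~nez and Obaya \cite{nuob} and by Anagnostopoulou and J\"ager \cite{anja}. Periodic d-concave equations were studied by Tineo \cite{tineo}, and forced maps with negative Schwarzian derivative by J\"ager \cite{jager}. The theory over a minimal base is due to Due\~nas, N\'u\~nez and Obaya \cite{dno1}. Other dependences on the parameter are treated in \cite{dno2} and by Elia et al.\ \cite{efn}, and nonminimal bases and concave-convex equations in \cite{dno4,dno5,dno6}.

Our starting point is Theorem~5.10 of \cite{dno1}. It assumes that $f_{xx}$ is continuous, that $f$ is superlinearly coercive and strictly d-concave, and that there are three minimal sets for some $\lb$. Its conclusion is that the diagram of \eqref{eq:main} is a double saddle-node, like that of $x'=-x^3+x+\lb$. The extension to nonminimal bases in \cite{dno5} also starts from three hyperbolic copies of the base and a strictness condition. If the base is uniquely ergodic, Theorems~5.12--5.14 of \cite{dno1} show that the only alternative is a unique minimal set for all $\lb$. By Theorem~5.15 there, this set is nonhyperbolic for at most $n$ values of $\lb$ if the base has $n$ ergodic measures. For a general minimal base, these results leave two questions open: which other diagrams exist, and how large the set of nonhyperbolic values can be.

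Section~\ref{sec:prelim} fixes the hypotheses and recalls known facts. Section~\ref{sec:order} compares invariant sets corresponding to different values of $\lb$. We follow the approach to Lyapunov exponents of \cite{tineo} and \cite[Section~4]{dno1}, but allow each of three ordered solutions to have its own parameter. The differences between the parameters then supply the strict inequalities which in those works come from strict d-concavity.

Section~\ref{sec:class} answers the first question. Theorem~\ref{th:class} shows that there are exactly three diagrams: the double saddle-node, a jump of the attractor at a single value of $\lb$, and the diagram with a unique minimal set. It requires no strictness, second derivative, superlinearity or unique ergodicity, and no hypothesis on the number of minimal sets. For strictly d-concave functions, the jump is possible exactly when the base is not uniquely ergodic. Equations with two separated bounded solutions and no hyperbolic one are already mentioned in the introduction of \cite{dno5}, and we claim no priority for their existence or for the name given here to their diagram.

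Section~\ref{sec:real} deals with the second question. By Theorem~\ref{th:real}, every continuous real image of a compact set of ergodic measures is the set of nonhyperbolic values of a family $x'=-x^3+b(\wt)\,x+c(\wt)+\lb$ with a unique minimal set for all $\lb$. Hence the bound of \cite{dno1} is attained over every finitely ergodic minimal flow. Moreover, over every minimal flow with uncountably many ergodic measures, any compact set occurs, for instance a Cantor set or an interval. The proof is by successive approximations, in the spirit of Anosov and Katok \cite{anka}, but the base is given in advance. Our necessary and sufficient conditions agree except when the set of ergodic measures is countably infinite and not closed, a case which we do not settle.

\section{Preliminaries}\label{sec:prelim}
Subsection~\ref{sub:flow} contains the standing hypotheses, and Subsection~\ref{sub:min} the required properties of invariant sets. The results of \cite{dno1} are quoted with the numbering of its arXiv version of June 2022.

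\subsection{Skewproduct flows and global attractors}\label{sub:flow}
Throughout, $(t,\w)\mapsto\wt$ is a minimal continuous flow on a compact metric space $\Omega$. The sets $\minv$ and $\merg$ of its invariant and ergodic probability measures carry the weak$^*$ topology. The functions $f$ and $f_x$ are continuous on $\Omega\times\R$, and we always assume:
\begin{itemize}[leftmargin=3em]
\item[(DC)] $f_x(\w,\cdot)$ is concave for all $\w\in\Omega$;
\item[(co)] $\lim_{x\to\pm\infty}f(\w,x)=\mp\infty$ uniformly on $\Omega$.
\end{itemize}
Two stronger conditions of \cite{dno1} appear only where explicitly mentioned:
\begin{itemize}[leftmargin=3em]
\item[(SDC)] for every compact interval $J$ and $\ep>0$ there is $\w$ such that $f_x(\w,\cdot)$ is affine on no subinterval of $J$ of length $\ep$;
\item[(Co)] $\lim_{|x|\to\infty}f(\w,x)/x=-\infty$ uniformly on $\Omega$.
\end{itemize}
This form of (SDC) is equivalent to the original one over a minimal base, by Proposition~3.3 and Definition~3.4 of \cite{dno1}.

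Let $\tau_\lb$ be the local skewproduct flow induced by \eqref{eq:main} on $\Omega\times\R$. An \emph{equilibrium} is a bounded map $\Omega\to\R$ with invariant graph, and a \emph{copy of the base} is the graph of a continuous equilibrium. All forward semiorbits are bounded, and the bounded orbits form the global attractor
\[
\mA_\lb=\{(\w,x)\colon\,\alpha_\lb(\w)\le x\le\beta_\lb(\w)\}\,.
\]
The equilibria $\alpha_\lb$ and $\beta_\lb$ are lower and upper semicontinuous, respectively. They increase with $\lb$ and tend uniformly to $\pm\infty$ as $\lb\to\pm\infty$. For each $\w$, the map $\lb\mapsto\alpha_\lb(\w)$ is left-continuous and $\lb\mapsto\beta_\lb(\w)$ is right-continuous. See Theorems~5.1 and 5.5(i)--(ii) of \cite{dno1}, whose proofs need only (co).

\subsection{Minimal sets and hyperbolicity}\label{sub:min}
Compact invariant sets are understood to be nonempty, so that they project onto $\Omega$. Given two of them, possibly for different values of $\lb$, we write $\mK<\mK'$ if $x<y$ whenever $(\w,x)\in\mK$ and $(\w,y)\in\mK'$. By compactness, $y-x$ is then bounded away from $0$. For two compact $\tau_\lb$-invariant sets, $[\mK,\mK']$ denotes the band between the lower boundary of $\mK$ and the upper boundary of $\mK'$. Whenever it is used, it is a compact invariant set whose sections are intervals. We put $\widehat\mK=[\mK,\mK]$.

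The \emph{exponents} of $\mK$ are the numbers $\int f_x\,d\nu$, where $\nu$ is an invariant probability measure on $\mK$. The extreme ones are attained at ergodic measures. A minimal set is \emph{hyperbolic attractive} (resp.\ \emph{repulsive}) if it is a copy of the base with only negative (resp.\ positive) exponents. Equivalently, it is uniformly exponentially stable as time increases (resp.\ decreases). We use two known facts.
\begin{enumerate}[label=(P\arabic*),leftmargin=3em]
\item\label{P1} Every minimal set has one-point sections over a residual subset of $\Omega$. Every semicontinuous equilibrium $\beta$ \emph{generates} a minimal set whose section is $\{\beta(\w)\}$ at each continuity point $\w$ of $\beta$. See \cite[Proposition~2.3]{dno1}.
\item\label{P2} A hyperbolic copy of the base persists, with the same type of stability and uniformly close to the original one, under perturbations for which the changes in $f$ and $f_x$ are small on compact sets. See \cite{potz} and \cite[Section~2.2]{dno5}.
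\end{enumerate}
The next lemma is also standard; compare \cite[Theorem~2.8]{dno4}.

\begin{lemma}\label{lem:band}
Let $\mK$ be a compact $\tau_\lb$-invariant set whose sections are intervals. If all its exponents are negative (resp.\ positive), then $\mK$ is an attractive (resp.\ repulsive) hyperbolic copy of the base.
\end{lemma}
\begin{proof}
In the negative case, the Krylov--Bogolyubov argument gives $T>0$ such that the integral of $f_x$ over any orbit segment of length $T$ in $\mK$ is at most $-1$. So the maximal length $\ell$ of a section satisfies $\ell\le e^{-1}\ell$, and $\mK$ is a compact graph. In the positive case, reverse time.
\end{proof}

\section{Order and exponents for different values of the parameter}\label{sec:order}
Let $\mK_i$ be a compact $\tau_{\lb_i}$-invariant set for $i=1,\dots,n$. The \emph{fiber product} $\{(\w,x_1,\dots,x_n)\colon(\w,x_i)\in\mK_i\text{ for all }i\}$ carries a natural flow, of which each $\mK_i$ is a factor. Hence every invariant measure on $\mK_i$ lifts to an invariant measure on it. Two invariant measures on $\mK_1$ and $\mK_2$ with the same projection onto $\Omega$ have a common lift, their relatively independent joining. We use these flows first to order the minimal sets and then to estimate exponents.

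\subsection{The order of the minimal sets}
\begin{lemma}\label{lem:order}
Let $\mK_i$ be a compact $\tau_{\lb_i}$-invariant set for $i=1,2$.
\begin{enumerate}[label=\rm(\roman*)]
\item If both are minimal and $(\lb_1,\mK_1)\ne(\lb_2,\mK_2)$, then $\mK_1<\mK_2$ or $\mK_2<\mK_1$.
\item If every minimal subset of $\mK_1$ is below every minimal subset of $\mK_2$, then $\mK_1<\mK_2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $d=x_2-x_1$ on the fiber product $\mathcal Z$, and consider an orbit on which $d$ has a zero. If $\lb_1=\lb_2$, then $d$ vanishes on the whole orbit. Otherwise $d'=\lb_2-\lb_1$ at every zero, so the zero is unique and $d$ changes sign there.

Suppose that $d>0$ on all the minimal subsets of $\mathcal Z$. Both limit sets of any orbit contain minimal sets, so $d$ is positive on it at arbitrarily large positive and negative times. Hence $d>0$ on $\mathcal Z$. This proves (ii).

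In case (i), \ref{P1} shows that some fiber of $\mathcal Z$ is a point, so $\mathcal Z$ has a unique minimal subset $\mathcal Y$. The function $d$ has no zero on $\mathcal Y$: different minimal sets of one flow are disjoint, and an orbit on which $d$ changes sign exactly once is not recurrent. As $\mathcal Y$ is connected, $d$ has constant sign on it, and the previous paragraph applies to $d$ or to $-d$.
\end{proof}

\begin{definition}
A $\tau_{\lb_1}$-minimal set $\mM_1$ and a $\tau_{\lb_2}$-minimal set $\mM_2$ form a \emph{reversed pair} if $\mM_1<\mM_2$ and $\lb_1>\lb_2$. The \emph{interval} of the pair is $(\lb_2,\lb_1)$.
\end{definition}

\begin{lemma}\label{lem:exist}
If $\mM$ is $\tau_\mu$-minimal and $\lb>\mu$ (resp.\ $\lb<\mu$), there is a $\tau_\lb$-minimal set above (resp.\ below) $\mM$. If $\lb$ is in the interval of a reversed pair $\mM_1<\mM_2$, there is a $\tau_\lb$-minimal set between $\mM_1$ and $\mM_2$.
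\end{lemma}
\begin{proof}
Let $\lb>\mu$. The forward $\tau_\lb$-semiorbit of a point of $\mM$ is bounded and stays above its $\tau_\mu$-semiorbit. So a minimal subset of its limit set is not below $\mM$, and by Lemma~\ref{lem:order} it is above $\mM$. The case $\lb<\mu$ is symmetric. Finally, a backward $\tau_\lb$-semiorbit starting between an orbit of $\mM_1$ and an orbit of $\mM_2$ stays between them, and we argue in the same way with its limit set.
\end{proof}

\subsection{D-concavity and exponents}
Let the sets $\mK_i$ be ordered increasingly, and let $\nu$ be an invariant probability measure on their fiber product. For $i<j$ we write
\[
f_{ij}=f_{ji}=\frac{f(\w,x_j)-f(\w,x_i)}{x_j-x_i}\,,\qquad
I_{ij}=\int\frac{d\nu}{x_j-x_i}\,,\qquad
\gamma_i=\int f_x(\w,x_i)\,d\nu\,.
\]
The bounded function $\log(x_j-x_i)$ has derivative $f_{ij}+(\lb_j-\lb_i)/(x_j-x_i)$ along the flow. Therefore
\begin{equation}\label{eq:mean}
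\int f_{ij}\,d\nu=-(\lb_j-\lb_i)\,I_{ij}\,.
\end{equation}
The first result is a version of Propositions~4.4 and 5.9 of \cite{dno1} which does not use $f_{xx}$.

\begin{proposition}\label{prop:two}
Let $\mK_1<\mK_2$ and $\lb_1\le\lb_2$. Then $\gamma_1+\gamma_2\le0$. If equality holds, then $\lb_1=\lb_2$ and $f_x(\w,\cdot)$ is affine on $[x_1,x_2]$ at every point of the support of $\nu$. In particular, if $\lb_1<\lb_2$ and one of the two sets is a repulsive hyperbolic copy of the base, then all the exponents of the other are negative.
\end{proposition}
\begin{proof}
The number $f_{12}$ is the mean of the concave function $f_x(\w,\cdot)$ on $[x_1,x_2]$. Hence $f_x(\w,x_1)+f_x(\w,x_2)\le2f_{12}$, with equality only if this function is affine there. Integrate and use \eqref{eq:mean}. For the last assertion, lift the measure which gives the exponent.
\end{proof}

\begin{proposition}\label{prop:three}
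Let $\mK_1<\mK_2<\mK_3$.
\begin{enumerate}[label=\rm(\roman*)]
\item If $\lb_2\le\min\{\lb_1,\lb_3\}$ and the three parameters are not all equal, then all the exponents of $\mK_3$ are negative.
\item If $\lb_2\ge\max\{\lb_1,\lb_3\}$ and the three parameters are not all equal, then all the exponents of $\mK_1$ are negative.
\item If $\lb_1\ge\lb_2\ge\lb_3$, then all the exponents of $\mK_2$ are positive, unless $\lb_1=\lb_3$ and the fiber product contains a minimal set at each point of which $f(\w,\cdot)$ is a polynomial of degree at most two on $[x_1,x_3]$.
\end{enumerate}
\end{proposition}
\begin{proof}
Fix a point of the fiber product. Let $e$ be the difference between $f(\w,\cdot)$ and its quadratic interpolant at $x_1,x_2,x_3$. For $\{i,j,k\}=\{1,2,3\}$,
\[
E_i:=e'(x_i)=f_x(\w,x_i)-f_{ij}-f_{ik}+f_{jk}\,.
\]
The concave function $e'$ has a zero in $(x_1,x_2)$ and another one in $(x_2,x_3)$. So $E_1\le0$, $E_2\ge0$ and $E_3\le0$. If $E_2=0$, then $e'$ has three zeros, and hence $e'\le0$ everywhere. Since $e(x_1)=e(x_3)=0$, in this case $e$ vanishes on $[x_1,x_3]$.

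Integrating and using \eqref{eq:mean}, we obtain
\begin{align*}
\gamma_3&=\textstyle\int E_3\,d\nu-(\lb_3-\lb_2)(I_{23}+I_{13})-(\lb_1-\lb_2)(I_{12}-I_{13})\,,\\
\gamma_1&=\textstyle\int E_1\,d\nu-(\lb_2-\lb_1)(I_{12}+I_{13})-(\lb_2-\lb_3)(I_{23}-I_{13})\,,\\
\gamma_2&=\textstyle\int E_2\,d\nu+(\lb_1-\lb_2)(I_{12}-I_{13})+(\lb_2-\lb_3)(I_{23}-I_{13})\,.
\end{align*}
Moreover, $0<I_{13}<\min\{I_{12},I_{23}\}$. Since every invariant measure on $\mK_i$ lifts to some $\nu$, assertions (i) and (ii) follow. In case (iii), $\gamma_2\le0$ forces $\lb_1=\lb_3$ and $E_2=0$ on the support of $\nu$, which contains a minimal set.
\end{proof}

\section{The global bifurcation diagrams}\label{sec:class}
We first prove the classification, and then look more closely at the second and third diagrams. Let $N(f)$ be the set of values of $\lb$ for which $\tau_\lb$ has a nonhyperbolic minimal set.

\subsection{The three diagrams}
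\begin{theorem}[Classification]\label{th:class}
Let $f$ satisfy {\rm(DC)} and {\rm(co)}. Then exactly one of the following cases holds, and the first one holds if and only if there is a reversed pair.
\begin{enumerate}[leftmargin=2.5em]
\item[\rm(S)] {\rm Double saddle-node.} There are real numbers $\lb_-<\lb_+$ with these properties.
\begin{enumerate}[label=\rm(\roman*)]
\item For $\lb\in(\lb_-,\lb_+)$ there are exactly three minimal sets. They are the graphs of continuous maps $\alpha_\lb<\kappa_\lb<\beta_\lb$, and they are hyperbolic: the middle one is repulsive and the others are attractive. The map $\lb\mapsto\kappa_\lb$ is strictly decreasing.
\item At $\lb_-$ (resp.\ $\lb_+$) there are exactly two minimal sets: the graph of $\alpha_{\lb_-}$ (resp.\ $\beta_{\lb_+}$), which is hyperbolic attractive, and a nonhyperbolic one. On a residual invariant subset of $\Omega$, $\beta_\lb-\kappa_\lb\to0$ as $\lb\downarrow\lb_-$ and $\kappa_\lb-\alpha_\lb\to0$ as $\lb\uparrow\lb_+$.
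\item For $\lb\notin[\lb_-,\lb_+]$, $\mA_\lb$ is an attractive hyperbolic copy of the base.
\end{enumerate}
\item[\rm(J)] {\rm Jump.} There is $\lb_0$ such that $\tau_{\lb_0}$ has at least two minimal sets, all of them nonhyperbolic. For $\lb\ne\lb_0$, $\mA_\lb$ is an attractive hyperbolic copy of the base. Its pointwise limits as $\lb\uparrow\lb_0$ and $\lb\downarrow\lb_0$ are $\alpha_{\lb_0}$ and $\beta_{\lb_0}$, and $\inf_\Omega(\beta_{\lb_0}-\alpha_{\lb_0})>0$.
\item[\rm(U)] {\rm Unique minimal set.} Every $\tau_\lb$ has exactly one minimal set, $\alpha_\lb=\beta_\lb$ on a residual set, and $\mA_\lb<\mA_\mu$ if $\lb<\mu$. The set $N(f)$ is closed, and $\lb\notin N(f)$ if and only if $\mA_\lb$ is an attractive hyperbolic copy of the base.
\end{enumerate}
\end{theorem}
\begin{proof}
The three cases are clearly incompatible. Assume first that there is a reversed pair, and let $I$ be the union of the intervals of all the reversed pairs. It is an open set.

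Take $\lb$ in the interval $(\lb_2,\lb_1)$ of a reversed pair $\mM_1<\mM_2$. By Lemma~\ref{lem:order}, each $\tau_\lb$-minimal set is below $\mM_1$, between $\mM_1$ and $\mM_2$, or above $\mM_2$. By Lemma~\ref{lem:exist}, the three positions occur. If $\mL>\mM_2$ is $\tau_\lb$-minimal, Proposition~\ref{prop:three}(i) applies to $\mM_1<\mM_2<[\mL,\mA_\lb]$. By Lemma~\ref{lem:band}, this band is an attractive hyperbolic copy of the base, and so $\mL$ is the graph of $\beta_\lb$. In the same way, Proposition~\ref{prop:three}(ii) shows that the only minimal set below $\mM_1$ is the graph of $\alpha_\lb$, and that it is hyperbolic attractive. If $\mL$ and $\mL'$ are intermediate minimal sets, with $\mL=\mL'$ or $\mL<\mL'$, then Proposition~\ref{prop:three}(iii) applies to $\mM_1<[\mL,\mL']<\mM_2$. Hence there is only one intermediate minimal set $\mR_\lb$, which is the repulsive hyperbolic graph of a map $\kappa_\lb$.

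Let $\lb<\mu$ belong to $I$. Proposition~\ref{prop:two} excludes $\mR_\lb<\mR_\mu$, so $\mR_\mu<\mR_\lb$. This is a reversed pair, and thus $(\lb,\mu)\subseteq I$. Therefore $I$ is an interval $(\lb_-,\lb_+)$, on which $\kappa_\lb$ decreases strictly. It is bounded, because $\alpha_\lb<\kappa_\lb<\beta_\lb$ and $\alpha_\lb,\beta_\lb\to\pm\infty$ as $\lb\to\pm\infty$. This proves (S)(i).

Fix $\mu\in I$. Since $\lb_-\notin I$,
\begin{equation}\label{eq:none}
\text{no $\tau_\lb$-minimal set lies above $\mR_\mu$ if $\lb<\lb_-$.}
\end{equation}
For these values of $\lb$, Lemma~\ref{lem:order} gives $\mA_\lb<\mR_\mu$. By Proposition~\ref{prop:two} and Lemma~\ref{lem:band}, $\mA_\lb$ is an attractive hyperbolic copy of the base.

Now consider $\tau_{\lb_-}$. It has a minimal set $\mL<\mR_\mu$, by Lemma~\ref{lem:exist}. The same argument, applied to $[\mA_{\lb_-},\mL]$, shows that any such $\mL$ is the graph of $\alpha_{\lb_-}$ and is hyperbolic attractive. The increasing limit $\kappa_-=\lim_{\lb\downarrow\lb_-}\kappa_\lb$ is a lower semicontinuous $\tau_{\lb_-}$-equilibrium with $\kappa_\mu<\kappa_-\le\beta_{\lb_-}$. So $\kappa_-$ and $\beta_{\lb_-}$ generate minimal sets above $\mR_\mu$. By \ref{P2} and \eqref{eq:none}, no $\tau_{\lb_-}$-minimal set above $\mR_\mu$ is hyperbolic. If there were two of them, $\mL<\mL'$, then Proposition~\ref{prop:three}(i), applied to $\mR_\mu<\mL<\widehat{\mL'}$, would make $\mL'$ hyperbolic. So there is exactly one. By \ref{P1}, $\kappa_-=\beta_{\lb_-}$ at their common continuity points. The set on which they agree is thus residual and invariant, and $\beta_\lb-\kappa_\lb\to0$ on it as $\lb\downarrow\lb_-$. The change $(x,\lb)\mapsto(-x,-\lb)$ preserves the hypotheses and gives the assertions for $\lb\ge\lb_+$. Hence (S) holds.

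Assume next that there is no reversed pair, and that some $\tau_{\lb_0}$ has two minimal sets $\mM_1<\mM_2$. If $\lb>\lb_0$, all the $\tau_\lb$-minimal sets are above $\mM_2$, and so $\mM_1<\mM_2<\mA_\lb$ by Lemma~\ref{lem:order}. Proposition~\ref{prop:three}(i) and Lemma~\ref{lem:band} show that $\mA_\lb$ is an attractive hyperbolic copy of the base. The case $\lb<\lb_0$ is symmetric. If a $\tau_{\lb_0}$-minimal set were hyperbolic, one of its continuations given by \ref{P2} would form a reversed pair with any other $\tau_{\lb_0}$-minimal set. The remaining assertions of (J) follow from Subsection~\ref{sub:flow} and from $\mM_1\cup\mM_2\subseteq\mA_{\lb_0}$.

In the remaining case there is no reversed pair and each $\tau_\lb$ has a unique minimal set $\mM_\lb$. By \ref{P1}, $\alpha_\lb=\beta_\lb$ on a residual set. Lemma~\ref{lem:order} gives the order of the attractors, and \ref{P2} shows that $N(f)$ is closed. Every bounded semiorbit comes arbitrarily close to $\mM_\lb$ at arbitrarily large values of $|t|$. If $\mM_\lb$ were hyperbolic repulsive, its exponential stability in the past would force every forward semiorbit to lie in it, which is absurd. If it is hyperbolic attractive, the same argument with backward semiorbits gives $\mA_\lb=\mM_\lb$. So (U) holds.
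\end{proof}

\subsection{The jump diagram}
\begin{proposition}\label{prop:jump}
The following statements hold.
\begin{enumerate}[label=\rm(\roman*)]
\item In case {\rm(J)}, $\tau_{\lb_0}$ has either exactly two minimal sets or a continuum of them. The second option is impossible if $f$ is {\rm(SDC)}.
\item There is an {\rm(SDC)} function with diagram {\rm(J)} over $\Omega$ if and only if $\Omega$ is not uniquely ergodic.
\end{enumerate}
\end{proposition}
\begin{proof}
(i) Let $\mM_1<\mM_2<\mM_3$ be $\tau_{\lb_0}$-minimal. By Lemma~\ref{lem:band}, not all the exponents of $\widehat{\mM_2}$ are positive. Proposition~\ref{prop:three}(iii) gives a minimal subset $\mathcal Y$ of the fiber product of $\mM_1$, $\widehat{\mM_2}$ and $\mM_3$ on which $f(\w,\cdot)$ is at most quadratic on $[x_1,x_3]$. As $\mathcal Y$ projects onto $\Omega$, $f$ is not (SDC). For $r>0$, define a continuous function $z_r\in(x_1,x_3)$ on $\mathcal Y$ by
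\[
\frac{z_r-x_1}{x_3-z_r}=r\,\frac{x_2-x_1}{x_3-x_2}\,.
\]
Along an orbit of $\mathcal Y$, the functions $x_1,x_2,x_3$ solve a Riccati equation which agrees with \eqref{eq:main} on $[x_1,x_3]$. Riccati equations preserve cross ratios, so $z_r$ solves it too. Thus $(\w,z_r)$ maps $\mathcal Y$ onto a $\tau_{\lb_0}$-minimal set. Over a point at which the fiber of $\mathcal Y$ is a singleton, different values of $r$ give different sections.

(ii) Suppose that $\Omega$ is uniquely ergodic and that (J) holds, with $\tau_{\lb_0}$-minimal sets $\mM_1<\mM_2$. By Lemma~\ref{lem:band}, each $\widehat{\mM_i}$ carries an invariant measure with nonnegative exponent. These two measures have a common lift, for which equality holds in Proposition~\ref{prop:two}. Hence $f$ is not (SDC). This is the argument of \cite[Theorem~5.13]{dno1}.

Conversely, let $m_0\ne m_1$ be ergodic. Choose a continuous $a$ with $\int a\,dm_0=0$ and $\int a\,dm_1=1$, and put $f(\w,x)=x(1-x)(x-a(\w))$. Since $f_x(\w,0)=-a(\w)$ and $f_x(\w,1)=a(\w)-1$, both $\Omega\times\{0\}$ and $\Omega\times\{1\}$ are $\tau_0$-minimal sets with a zero exponent. Only (J) allows two nonhyperbolic minimal sets for the same $\lb$.
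\end{proof}

Theorem~\ref{th:class} and Proposition~\ref{prop:jump} give at once the next result, which contains Theorems~5.10 and 5.12 of \cite{dno1}.

\begin{corollary}
Under {\rm(DC)} and {\rm(co)}, the following are equivalent: {\rm(S)} holds; some $\tau_\lb$ has exactly three minimal sets; some $\tau_\lb$ has a hyperbolic minimal set and at least one more minimal set.
\end{corollary}

The word ``exactly'' cannot be dropped. Over any base, the function $f(x)=\max\{-x,0\}^3-\max\{x-1,0\}^3$ has diagram (J), with a continuum of minimal sets.

\subsection{The diagram with a unique minimal set}
The set $N(f)$ has two points in case (S) and one in case (J). In case (U), it is restricted by the ergodic measures of the base.

\begin{proposition}\label{prop:nec}
Assume {\rm(Co)} and {\rm(U)}. Then the cardinality of $N(f)$ is at most that of $\merg$, and $N(f)$ is a continuous image of a compact subset of the closure of $\merg$.
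\end{proposition}
\begin{proof}
For large $|x|$, uniformly in $\w$, (Co) and the mean value theorem give a point $y$ between $0$ and $x$ with $f_x(\w,y)<\min\{0,f_x(\w,0)\}$. By concavity, $f_x(\w,x)<0$. So all the exponents of $\mA_\lb$ are negative for large $|\lb|$.

Let $E$ be the set of pairs $(m,\lb)\in\minv\times\R$ such that $m$ is the projection of a $\tau_\lb$-invariant measure on $\mA_\lb$ with nonnegative exponent. The values of $\lb$ are bounded, and $E$ is closed, as we see by taking weak$^*$ limits of these measures. The attractors are ordered, so Proposition~\ref{prop:two} shows that each $m$ is paired with at most one $\lb$. Hence the compact set $E$ is the graph of a continuous function $\phi$ on a compact subset of $\minv$. By Lemma~\ref{lem:band}, the range of $\phi$ is $N(f)$. Each value is taken at an ergodic measure, because the largest exponent of $\mA_\lb$ is attained at an ergodic one.
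\end{proof}

\section{Prescribing the nonhyperbolic values of the parameter}\label{sec:real}
This section proves a converse to Proposition~\ref{prop:nec}.

\begin{theorem}[Realization]\label{th:real}
Let $\mathfrak K\subseteq\merg$ be compact, let $\phi\colon\mathfrak K\to\R$ be continuous, and let $N=\phi(\mathfrak K)$. Then there are $b,c\in C(\Omega,\R)$ such that $f(\w,x)=-x^3+b(\w)\,x+c(\w)$ has diagram {\rm(U)} and $N(f)=N$.
\end{theorem}

\begin{corollary}\label{cor:real}
Over a given minimal flow, the sets $N(f)$ corresponding to the {\rm(DC)} and {\rm(Co)} functions with diagram {\rm(U)} are exactly:
\begin{enumerate}[label=\rm(\roman*)]
\item the subsets of $\R$ with at most $n$ points, if there are exactly $n$ ergodic measures;
\item all the compact subsets of $\R$, if there are uncountably many ergodic measures;
\item the continuous real images of the compact subsets of $\merg$, if $\merg$ is closed.
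\end{enumerate}
In particular, $N(f)$ can be uncountable if and only if $\merg$ is uncountable.
\end{corollary}
\begin{proof}
Combine Proposition~\ref{prop:nec} and Theorem~\ref{th:real}. For (ii), recall that $\merg$ is a $G_\delta$ subset of the compact metrizable space $\minv$. If it is uncountable, it contains a Cantor set, which maps continuously onto any nonempty compact metric space; see \cite{kechris}.
\end{proof}

Case (ii) includes the suspension of Furstenberg's minimal and not uniquely ergodic skew product of the two-torus \cite{furst}.

The function of Theorem~\ref{th:real} will be a limit of functions whose attractors are hyperbolic for all $\lb$. They come closer and closer to losing hyperbolicity, with respect to finitely many ergodic measures, at values of $\lb$ which fill $N$. The next three subsections provide the tools, and the last one contains the construction.

\subsection{Contraction rates}
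For $p=(b,c)\in\R^2$, put $F(p,x)=-x^3+bx+c$ and $|p|=|b|+|c|$. We identify $\lb\in\R$ with $(0,\lb)$. Let $\mB$ be the space of bounded Borel maps $\Omega\to\R^2$ with the supremum norm $\|\cdot\|$, and let $\mC$ be the subspace of continuous maps. Each $p\in\mB$ defines the Carath\'eodory equations $x'=F(p(\wt),x)$, whose solutions are denoted by $u(t,\w,x)$.

For a bounded measurable $q\colon[0,T]\to\R^2$, let $u_q(t,x)$ solve $x'=F(q(t),x)$ with $u_q(0,x)=x$, and set
\[
\varphi_T(q)=\sup_{x\in\R}\,\log\partial_xu_q(T,x)=\sup_{x\in\R}\int_0^TF_x(q(t),u_q(t,x))\,dt\,.
\]
For $p\in\mB$ and $r\ge0$, define
\[
\Phi^r_T(p,\w)=\sup\{\varphi_T(q)\colon\,|q(t)-p(\wt)|\le r\text{ for all }t\in[0,T]\}\,.
\]

\begin{lemma}\label{lem:Phi}
Let $p,p'$ and $r,r'$ vary in fixed bounded sets. There are constants $C$, $C_T$ and $R$ such that:
\begin{enumerate}[label=\rm(\roman*)]
\item $\Phi^r_{T+S}(p,\w)\le\Phi^r_T(p,\w)+\Phi^r_S(p,\w{\cdot}T)$ and $|\Phi_T^r(p,\w)|\le CT$;
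\item $|\Phi^r_T(p,\w)-\Phi^{r'}_T(p',\w')|\le C_T\big(|r-r'|+\int_0^T|p(\wt)-p'(\w'{\cdot}t)|\,dt\big)$;
\item $\Phi^r_1(p+\lb,\w)\le-1$ if $|\lb|\ge R$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Use the chain rule, the inequality $F_x=b-3x^2\le b$, and the boundedness of the solution starting at $0$.

(ii) Comparison with $x'=-2x^3$ for large $|x|$ shows that $\int_0^Tu_q(t,x)^2dt\to\infty$ as $|x|\to\infty$, uniformly for bounded $q$. So the supremum defining $\varphi_T$ can be restricted to a fixed compact interval. By Gronwall's inequality, $\varphi_T$ is then Lipschitz for the norm of $L^1[0,T]$, and (ii) follows.

(iii) Given $\rho>0$ and $|\lb|$ large, $x'$ has the sign of $\lb$ and $|x'|\ge|\lb|/2$ while $|x|\le\rho$. So any solution spends at most half a unit of time in $[-\rho,\rho]$. Hence $\Phi_1^r(p+\lb,\w)\le\|p\|+r-3\rho^2/2$, and it suffices to take $\rho$ large.
\end{proof}

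For $m\in\merg$, define
\[
\Gamma^r(p,m)=\inf_{T>0}\frac1T\int_\Omega\Phi_T^r(p,\w)\,dm\ \le\ G^r(p)=\inf_{T>0}\frac1T\sup_{\w\in\Omega}\Phi^r_T(p,\w)\,.
\]
We omit $r$ when it is $0$. Both infima are limits as $T\to\infty$, and $\Phi_T^r(p,\cdot)/T\to\Gamma^r(p,m)$ $m$-a.e.\ by Kingman's theorem \cite{kingman}. Clearly $\Phi_T^r(p',\w)\le\Phi_T^{r+\|p-p'\|}(p,\w)$, and the same holds for $\Gamma$ and $G$. Lemma~\ref{lem:Phi}(ii) gives the following properties on bounded sets.
\begin{enumerate}[label=(C\arabic*),leftmargin=3em]
\item\label{C1} $\Gamma^r(p,m)$ is upper semicontinuous in $(r,p)$ when $p$ carries the topology of $L^1(m)$. So is $G^r(p)$ when $p$ carries the uniform topology.
\item\label{C2} $\Gamma^r(p,m)$ is upper semicontinuous in $(p,m)\in\mC\times\merg$.
\end{enumerate}

For $p\in\mC$, we have $G(p)<0$ if and only if the global attractor is an attractive hyperbolic copy of the base. One implication is Lemma~\ref{lem:band}. For the other, note that $F_x\le\|p\|$, and that all the solutions enter a fixed bounded set before time $1$ and then approach the attractor uniformly. We define
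\begin{align*}
\mH&=\{p\in\mC\colon\,G(p+\lb)<0\text{ for all }\lb\in\R\}\,,\\
\mH_m&=\{p\in\mB\colon\,\Gamma(p+\lb,m)<0\text{ for all }\lb\in\R\}\,.
\end{align*}
Then $\mH\subseteq\mH_m$, and $\mH_m$ is open in $\mB$ by \ref{C1} and Lemma~\ref{lem:Phi}(iii).

\subsection{Critical coefficients}
Fix $m\in\merg$. In this subsection, an \emph{equilibrium of $p\in\mB$} is a bounded Borel map $\xi$ such that $t\mapsto\xi(\wt)$ is a solution for $m$-a.e.\ $\w$. Its \emph{exponent} is $\int F_x(p,\xi)\,dm$. For large $\rho$, the monotone pullback limits
\[
\alpha_p(\w)=\lim_{t\to\infty}u(t,\w{\cdot}(-t),-\rho)\,,\qquad\beta_p(\w)=\lim_{t\to\infty}u(t,\w{\cdot}(-t),\rho)
\]
are equilibria. Any bounded lower solution on $\R$ lies below $\beta_p$, and any bounded upper solution lies above $\alpha_p$.

\begin{lemma}\label{lem:equil}
If $\Gamma(p,m)<0$, then $\alpha_p=\beta_p$ a.e. Moreover, $\Gamma(p,m)\ge0$ if and only if $p$ has an equilibrium with nonnegative exponent.
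\end{lemma}
\begin{proof}
Write $\alpha,\beta$ for $\alpha_p,\beta_p$. If $\Gamma(p,m)<0$, then $(\beta-\alpha)(\wt)\to0$ a.e., so $\alpha=\beta$ a.e.\ by the invariance of $m$. Also, every exponent is at most $\Gamma(p,m)$. It remains to find the equilibrium when $\Gamma(p,m)\ge0$.

Suppose that $\alpha=\beta$ a.e. The function $d_t(\w)=\sup_x|u(t,\w,x)-\beta(\wt)|$ is uniformly bounded for $t\ge1$, and $d_t(\w{\cdot}(-t))\to0$ a.e. So $\int d_t\,dm\to0$. Since $\beta^2-u^2\le\min\{\|\beta\|^2,2\|\beta\|d_t\}$, the exponent of $\beta$ is at least $\Gamma(p,m)$.

Otherwise $\alpha<\beta$ a.e., by ergodicity. Let $\kappa(\w)$ be the infimum of the points $x\in[\alpha(\w),\beta(\w)]$ with $u(t,\w,x)-\beta(\wt)\to0$ as $t\to\infty$. Then $\kappa$ is an equilibrium. For a.e.\ $\w$, an equilibrium with negative exponent attracts the solutions which start close enough to it; this follows from Birkhoff's theorem and the local Lipschitz continuity of $F_x$ in $x$. Assume that the exponents of both $\beta$ and $\kappa$ are negative. Then $\kappa<\beta$ a.e., and the solutions starting just above $\kappa(\w)$ are asymptotic to both. So $(\beta-\kappa)(\wt)\to0$ a.e., which contradicts Poincar\'e's recurrence theorem.
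\end{proof}

\begin{lemma}\label{lem:crit}
Let $g$ belong to the boundary $\partial\mH_m$ of $\mH_m$ in $\mB$.
\begin{enumerate}[label=\rm(\roman*)]
\item If $\xi_1$ and $\xi_2$ are equilibria of $g+\lb_1$ and $g+\lb_2$, with $\lb_1<\lb_2$, then $\xi_1\le\xi_2$ a.e.
\item There is exactly one $\lb$ with $\Gamma(g+\lb,m)\ge0$. We call it the \emph{critical value} of $g$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $\mu=(\lb_1+\lb_2)/2$ and take $p\in\mH_m$ close to $g$. Then $\xi_1$ is a lower solution and $\xi_2$ an upper solution for $p+\mu$. So $\xi_1\le\beta_{p+\mu}=\alpha_{p+\mu}\le\xi_2$ a.e.

(ii) There is at least one such value, as $\mH_m$ is open. If there were two, $\lb_1<\lb_2$, we could choose $\xi_1$ and $\xi_2$ with nonnegative exponents. Along a.e.\ orbit, $k=\xi_2-\xi_1\ge0$ satisfies $k'=Dk+\lb_2-\lb_1$, where $D$ is the bounded divided difference of $F(g,\cdot)$ at $\xi_1,\xi_2$. So $k$ is bounded away from $0$, and $\int D\,dm<0$ as in \eqref{eq:mean}. This is impossible, since $F_x(g,\xi_1)+F_x(g,\xi_2)=2D-k^2$.
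\end{proof}

The next lemma shows that being uniformly close to a nonhyperbolic coefficient survives changes which are small only in $L^1$, and also small changes of the measure.

\begin{lemma}\label{lem:close}
Let $g\in\partial\mH_m$ have critical value $\lb_0$, and let $M\ge\|g+\lb_0\|$ and $\delta>0$. There is a real function $\Theta(p,m')$, defined for $p\in\mB$ with $\|p\|\le M$ and $m'\in\merg$, such that:
\begin{enumerate}[label=\rm(\roman*)]
\item $\Theta(\cdot,m')$ is continuous for the topology of $L^1(m')$, and $\Theta(p,\cdot)$ is continuous if $p\in\mC$;
\item $\Theta(g+\lb_0,m)>0$;
\item if $\Theta(p,m')>0$, there is $p'\in\mB$ with $\|p'-p\|\le\delta$ and $\Gamma(p',m')\ge0$.
\end{enumerate}
\end{lemma}
\begin{proof}
We may assume that $\lb_0=0$. Let $\xi$ be an equilibrium of $g$ with nonnegative exponent. Choose $\rho\ge\|\xi\|$ with $\pm F(q,\pm\rho)<-1$ for all $|q|\le M$. Put $\eta=\min\{1,\delta/(2+\rho)\}$, and let $S(y)$ be the truncation of $(M+1)y$ to $[-\eta,\eta]$. Given a bounded Borel map $\zeta$, let $v(t,\w,x)$ denote the solutions of
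\begin{equation}\label{eq:feed}
x'=F(p(\wt),x)-S(x-\zeta(\wt))\,.
\end{equation}
The interval $[-\rho,\rho]$ is forward invariant. Let $\xi^\pm$ be the pullback limits of $\pm\rho$ for \eqref{eq:feed}.

Take first $p=g$ and $\zeta=\xi$. Then $\xi$ solves \eqref{eq:feed}, and so $k=\xi^+-\xi\ge0$ a.e. We have $k'\le-k$ while $k\le\eta/(M+1)$. By recurrence and ergodicity, either $k=0$ a.e., or $k\ge\eta/(M+1)$ along a.e.\ orbit. In the second case $\xi^+$ is an equilibrium of $g-\eta$ above $\xi$, contrary to Lemma~\ref{lem:crit}(i). So $\xi^+=\xi$ a.e., and likewise $\xi^-=\xi$ a.e. Therefore $\int\max_{|x|\le\rho}v(T,\w,x)^2\,dm\to\int\xi^2\,dm$ as $T\to\infty$. For $p=(b,c)$, define
\[
\Theta(p,m')=\eta+\int_\Omega\Big(b(\w)-3\max_{|x|\le\rho}v(T,\w,x)^2\Big)\,dm'\,.
\]
Then (ii) holds for a large $T$, which we fix. By Gronwall's inequality, (ii) still holds when $\zeta$ is a continuous map close enough to $\xi$ in $L^1(m)$. We fix such a $\zeta$, and the same inequality gives (i).

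Let $\Theta(p,m')>0$, and let $\xi^+$ correspond to this $p$ and to $\zeta$. Since $\xi^+(\w{\cdot}T)=v(T,\w,\xi^+(\w))$, we have $\int F_x(p,\xi^+)\,dm'>-\eta$. Define $p'$ by
\[
F(p',x)=F(p,x)-S(\xi^+-\zeta)+\eta\,(x-\xi^+)\,.
\]
Then $\|p'-p\|\le\eta(2+\rho)\le\delta$, and $\xi^+$ is an equilibrium of $p'$ with positive exponent with respect to $m'$. This proves (iii).
\end{proof}

\subsection{Working with several ergodic measures}
The first lemma combines perturbations designed for different measures into a single one, with control over all the orbits.

\begin{lemma}\label{lem:glue}
Let $m_1,\dots,m_k\in\merg$ be different, let $p\in\mC$, and let $\pi_i\colon[0,1]\to\mC$ be continuous paths with $\pi_i(0)=p$. Consider finitely many pairs $(\Lambda,r)$, with $\Lambda\subset\R$ compact and $r>0$, each of which satisfies
\[
G^{2r}(p+\lb)<0\quad\text{and}\quad\Gamma^{2r}(\pi_i(\theta)+\lb,m_i)<0\qquad\text{for all }\lb\in\Lambda,\ \theta\text{ and }i\,.
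\]
Then there is $\tilde p\in\mC$, as close to $\pi_i(1)$ in $L^1(m_i)$ as desired for all $i$, such that $\|\tilde p-p\|\le\max_{i,\theta}\|\pi_i(\theta)-p\|$ and $G^r(\tilde p+\lb)<0$ for each pair $(\Lambda,r)$ and all $\lb\in\Lambda$.
\end{lemma}
\begin{proof}
Let $\Psi^i_T(\w)$ be the maximum of $\Phi_T^{3r/2}(\pi_i(\theta)+\lb,\w)$ over all the pairs $(\Lambda,r)$, all $\lb\in\Lambda$ and all $\theta$. Define $\Psi_T^0$ in the same way with $p$ in place of $\pi_i(\theta)$. These functions are continuous and bounded by $CT$ for some $C$. Taking finite $r/2$-nets, we bound each of them by the maximum of finitely many functions $\Phi_T^{2r}$ covered by the hypothesis. So there is $a>0$ such that $\Psi^0_T<-aT$ on $\Omega$ for large $T$, and $\limsup_{T\to\infty}\Psi_T^i/T<-a$ $m_i$-a.e.

Fix $\eta\in(0,1/4)$ with $2k\eta(C+a)<a$. Then fix $T$ so large that $\Psi_T^0<-aT$ and the open sets $U_i=\{\Psi_T^i<-aT\}$ satisfy $m_i(U_i)>1-\eta$. The measures $m_i$ are mutually singular. Hence there are continuous functions $w_i\ge0$, with $w_i=0$ outside $U_i$, such that $\sum_iw_i\le1$ and $\int w_i\,dm_i>1-\eta$. Let $\psi\colon[0,1]\to[0,1]$ be continuous, equal to $0$ on $[0,1-2\eta]$ and to $1$ on $[1-\eta,1]$. For $L>0$, put
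\[
\chi_i(\w)=\psi\Big(\frac1L\int_0^Lw_i(\wt)\,dt\Big)\,,\qquad
p^\w=p+\sum_{i=1}^k\big(\pi_i(\chi_i(\w))-p\big)\in\mC\,,
\]
and $\tilde p(\w)=p^\w(\w)$. At most one $\chi_i(\w)$ is positive, so $p^\w$ lies on one of the paths. This gives the bound on $\|\tilde p-p\|$. By Birkhoff's theorem, for $m_i$-a.e.\ $\w$ we have $\chi_i(\w)=1$ if $L$ is large. So $\tilde p\to\pi_i(1)$ in $L^1(m_i)$ as $L\to\infty$.

For large $L$, we also have $\|p^{\wt}-p^\w\|\le r/2$ for all $\w$, all $t\in[0,T]$ and each of the values $r$. Hence, for $\lb\in\Lambda$,
\[
\Phi_T^r(\tilde p+\lb,\w)\le\Phi_T^{3r/2}(p^\w+\lb,\w)\,.
\]
The right-hand side is at most $CT$. It is at most $-aT$ outside the union of the sets $B_i=\{\chi_i>0\}\setminus U_i$.

An orbit spends time at most $2\eta L$ in $B_i$ during any interval of length $L$. Indeed, let $t_0$ be the infimum of the times of that interval at which $\chi_i>0$, if there are any. The mean of $w_i$ on $[t_0,t_0+L]$ is at least $1-2\eta$, and $w_i=0$ on $B_i$.

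Finally, apply subadditivity to the partitions of $[0,(n+1)T]$ with points $s+jT$, and average over $s\in[0,T]$. This gives
\[
\Phi^r_{(n+1)T}(\tilde p+\lb,\w)\le CT+\frac1T\int_0^{nT}\Phi_T^r(\tilde p+\lb,\wt)\,dt\,.
\]
Therefore $G^r(\tilde p+\lb)\le-a+2k\eta(C+a)<0$.
\end{proof}

We say that $m\in\merg$ \emph{carries} a nonempty compact set $N'\subset\R$ if every neighborhood of $m$ in $\merg$ contains a compact set which maps continuously onto $N'$.

\begin{lemma}\label{lem:split}
Let $\mathfrak K\subseteq\merg$ be nonempty and compact, let $\phi\colon\mathfrak K\to\R$ be continuous, and let $\delta>0$. There are different measures $m_1,\dots,m_k\in\mathfrak K$ and compact sets $N_1,\dots,N_k$ of diameter less than $\delta$, with union $\phi(\mathfrak K)$, such that $m_j$ carries $N_j$.
\end{lemma}
\begin{proof}
By compactness, it suffices to show that each $m\in\mathfrak K$ has arbitrarily small compact neighborhoods $U$ in $\mathfrak K$ such that $m$ carries $\phi(U)$. If all the neighborhoods of $m$ in $\mathfrak K$ are uncountable, each of them contains a Cantor set, and $m$ carries every nonempty compact set. Otherwise, the small clopen neighborhoods of $m$ form a neighborhood base, they are countable and compact, and $m$ is their only point of maximal Cantor--Bendixson rank. By the theorem of Mazurkiewicz and Sierpi\'nski \cite{masi}, a countable compact metric space is determined up to homeomorphism by its maximal rank and the number of points of that rank. So these neighborhoods are all homeomorphic, and any of them serves as $U$.
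\end{proof}

\subsection{The construction}
Fix $N=\phi(\mathfrak K)$ as in Theorem~\ref{th:real}, with at least two points.

\begin{definition}
An \emph{$\ep$-scheme} at $p\in\mH$ is a finite family of triples $(m_i,g_i,N_i)$ such that:
\begin{enumerate}[label=\rm(\alph*)]
\item the $m_i\in\merg$ are different, $m_i$ carries $N_i$, and $\bigcup_iN_i=N$;
\item $g_i\in\partial\mH_{m_i}$, and $p+t(g_i-p)\in\mH_{m_i}$ for $t\in[0,1)$;
\item $\|g_i-p\|+|\lb_i-s|<\ep$ for all $s\in N_i$, where $\lb_i$ is the critical value of $g_i$.
\end{enumerate}
\end{definition}

It is essential in the next result that $r$ does not depend on $\ep'$.

\begin{proposition}\label{prop:step}
Assume that there is an $\ep$-scheme at $p$, and let $\Lambda\subset\R\setminus N$ be compact. Then there is $r>0$ with this property: for every $\ep'\in(0,1)$ there is an $\ep'$-scheme at some $\tilde p\in\mH$ such that $\|\tilde p-p\|\le\ep$ and $G^r(\tilde p+\lb)<0$ for all $\lb\in\Lambda$.
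\end{proposition}
\begin{proof}
Put $h_i=g_i-p$ and $M=\|p\|+\ep+\max_{s\in N}|s|+1$. Apart from the term $\lb$, all the coefficients below lie in a fixed ball, and all the radii are taken smaller than $1$. We fix a corresponding $R$ from Lemma~\ref{lem:Phi}(iii). Thus every condition on $\lb$ only has to be checked on a compact set.

Define the compact set
\[
Q_i=\big([-\ep,\ep]\times\{0\}\big)\cup\big((\lb_i-N_i)\times[0,1]\big)\,.
\]
If $(\theta,t)\in Q_i$ and $\lb\in\Lambda$, then $\Gamma(p+\theta+th_i+\lb,m_i)<0$. For $t<1$ this follows from (b). For $t=1$ it follows from Lemma~\ref{lem:crit}(ii), since $\theta+\lb\ne\lb_i$. By \ref{C1} and compactness, there is $r>0$ such that $G^{2r}(p+\lb)<0$ on $\Lambda$ and
\begin{equation}\label{eq:c1}
\Gamma^{2r}(p+\theta+th_i+\lb,m_i)<0\qquad\text{for }(\theta,t)\in Q_i,\ \lb\in\Lambda\,.
\end{equation}

Now let $\ep'$ be given. In the same way, we find $\delta\in(0,\ep'/4)$ with
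\begin{equation}\label{eq:c2}
\Gamma^\delta(p+h_i+\lb,m_i)<0\qquad\text{for }|\lb-\lb_i|\ge\ep'/4\,.
\end{equation}
Choose $t_0\in(0,1)$ with $(1-t_0)\ep\le\delta$. Then choose $r'>0$ such that $G^{2r'}(p+\lb)<0$ for $|\lb|\le R$ and
\begin{equation}\label{eq:c3}
\Gamma^{2r'}(p+\theta+th_i+\lb,m_i)<0\qquad\text{for }|\theta|\le\ep,\ t\in[0,t_0],\ |\lb|\le R\,.
\end{equation}
Let $\Theta_i$ be given by Lemma~\ref{lem:close} for $g_i$, $m_i$, $M$ and $\delta$, so that
\begin{equation}\label{eq:c4}
\Theta_i(p+h_i+\lb_i,m_i)>0\,.
\end{equation}

We replace $h_i$ by a continuous map, of no larger norm and close to it in $L^1(m_i)$, and keep the name $h_i$. By \ref{C1}, Lemma~\ref{lem:close}(i) and compactness, \eqref{eq:c1}--\eqref{eq:c4} remain true. By \ref{C2} and the same lemma, they also hold with $m_i$ replaced by any measure in a neighborhood $V_i$ of $m_i$ in $\merg$. We take the sets $V_i$ pairwise disjoint. Since $m_i$ carries $N_i$, Lemma~\ref{lem:split} provides different measures $m_{ij}\in V_i$ which carry compact sets $N_{ij}$ of diameter less than $\ep'/4$, with $\bigcup_jN_{ij}=N_i$.

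Pick $s_{ij}\in N_{ij}$ and put $\theta_{ij}=\lb_i-s_{ij}$. Let $\pi_{ij}$ be the polygonal path with vertices
\[
p\,,\qquad p+\theta_{ij}\,,\qquad p+\theta_{ij}+t_0h_i\,.
\]
By \eqref{eq:c1} and \eqref{eq:c3}, Lemma~\ref{lem:glue} applies to the measures $m_{ij}$, these paths, and the pairs $(\Lambda,r)$ and $([-R,R],r')$. It gives $\tilde p\in\mH$ with $G^r(\tilde p+\lb)<0$ on $\Lambda$, and $\|\tilde p-p\|\le\ep$ by (c).

Put $q_i=\tilde p+(1-t_0)h_i$, so that $\|q_i-\tilde p\|\le\delta$. Lemma~\ref{lem:glue} allows us to take $q_i-\theta_{ij}$ as close to $p+h_i$ in $L^1(m_{ij})$ as we wish, for all $i$ and $j$. Hence \eqref{eq:c4} and \eqref{eq:c2}, written for $m_{ij}$, yield
\begin{equation}\label{eq:c5}
\Theta_i(q_i+s_{ij},m_{ij})>0\,,\qquad\Gamma^\delta(q_i+\lb,m_{ij})<0\quad\text{for }|\lb-s_{ij}|\ge\ep'/4\,.
\end{equation}
By Lemma~\ref{lem:close}(iii), there is $q'_{ij}\in\mB\setminus\mH_{m_{ij}}$ with $\|q'_{ij}-q_i\|\le\delta$. Let $g_{ij}$ be the first point outside $\mH_{m_{ij}}$ on the segment from $\tilde p$ to $q'_{ij}$. Then (b) holds. Moreover, $\|g_{ij}-q_i\|\le\delta$, so by \eqref{eq:c5} the critical value $\lb_{ij}$ of $g_{ij}$ satisfies $|\lb_{ij}-s_{ij}|<\ep'/4$. For $s\in N_{ij}$, we conclude that
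\[
\|g_{ij}-\tilde p\|+|\lb_{ij}-s|<2\delta+\ep'/2<\ep'\,.
\]
So the triples $(m_{ij},g_{ij},N_{ij})$ form an $\ep'$-scheme at $\tilde p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:real}]
If $N$ is empty, take $f=-x^3-x$. If $N=\{s\}$, take $f=-x^3-s$. Assume from now on that $N$ has at least two points.

Let $p_1=(-1,0)$, take $(m_i,N_i)$ from Lemma~\ref{lem:split}, and put $g_i=(0,0)$. We have $G(tp_1+\lb)\le-t$ for $t>0$, while $x'=-x^3$ has an equilibrium with exponent $0$. So these triples form an $\ep_1$-scheme at $p_1$ if $\ep_1$ is large.

Let $\Lambda_n=\{\lb\colon|\lb|\le n,\ \mathrm{dist}(\lb,N)\ge1/n\}$. Given an $\ep_n$-scheme at $p_n$, let $r_n$ be provided by Proposition~\ref{prop:step} for $\Lambda_n$, and put $\ep_{n+1}=\min\{1,\ep_n,r_n\}/2$. We obtain an $\ep_{n+1}$-scheme at some $p_{n+1}\in\mH$ with
\[
\|p_{n+1}-p_n\|\le\ep_n\qquad\text{and}\qquad G^{r_n}(p_{n+1}+\lb)<0\quad\text{for }\lb\in\Lambda_n\,.
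\]
The sequence converges to some $p=(b,c)\in\mC$, with $\|p-p_n\|\le2\ep_n$ for all $n$. In particular $\|p-p_{n+1}\|\le r_n$, and hence $G(p+\lb)<0$ for every $\lb\notin N$.

Let $s\in N$. For each $n$, the $\ep_n$-scheme contains a triple with $s\in N_i$. It satisfies $\|(g_i+\lb_i)-(p+s)\|\le3\ep_n$ and $G(g_i+\lb_i)\ge\Gamma(g_i+\lb_i,m_i)\ge0$. By \ref{C1}, $G(p+s)\ge0$.

Thus, for $f(\w,x)=F(p(\w),x)$, the attractor $\mA_\lb$ is an attractive hyperbolic copy of the base exactly when $\lb\notin N$. This excludes (J), since $N$ has at least two points. It remains to exclude (S). A repulsive hyperbolic copy of the base for $p+\lb$ would persist for $p_n+\lb$ with $n$ large, by \ref{P2}, and this contradicts $p_n\in\mH$. By Theorem~\ref{th:class}, the diagram is (U) and $N(f)=N$.
\end{proof}

When $\merg$ is countably infinite and not closed, Theorem~\ref{th:real} still realizes every finite set, and Proposition~\ref{prop:nec} shows that $N(f)$ is countable under (Co). We do not know exactly which infinite compact sets occur in that case.

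\end{document}
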